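# Hodge theory in the Sobolev topology from Cartan's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontana, Krantz and Peloso proved existence and sharp regularity for the Hodge Laplacian on a smoothly bounded domain when adjoints are taken in the Sobolev space $W^1$. We give a short proof of their theorem, in all degrees and for the full range $s>1/2$. The main step applies Cartan's homotopy formula to difference quotients along flows. It uses neither a formula for the adjoint nor the boundary conditions.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary. Let $W^s=\bigoplus_q W^s_q$ be the space of differential forms with coefficients in $H^s(\Omega)$, with norm $\|\cdot\|_s$. "Smooth" means smooth on $\overline\Omega$. We use real coefficients; the complex case follows by taking real and imaginary parts. Adjoints and orthogonality refer to the $W^1$ inner product
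$$
\langle u,v\rangle=\int_\Omega\Big(u\cdot v+\sum_j\partial_ju\cdot\partial_jv\Big),\qquad \|u\|=\|u\|_1 .
$$

The exterior derivative $d$ is a closed operator in $W^1$ with domain $\{u\in W^1:du\in W^1\}$. Smooth forms are a core. To see this, pull back by the short-time flow of a field pointing strictly inward, and then mollify; both operations commute with $d$.

Let $d^*$ be the Hilbert space adjoint of $d$, and put
$$
\mathcal H=\ker d\cap\ker d^*=\bigoplus_q\mathcal H_q .
$$
The problem is
$$
(dd^*+d^*d)\phi=\alpha,\qquad \phi,\ d\phi\in\operatorname{dom}d^*. \tag{1}
$$

**Theorem 1** (Fontana–Krantz–Peloso [1, Theorems 2.6 and 2.7]). *Let $0\le q\le n$.*

(a) *The space $\mathcal H_q$ is finite dimensional and consists of smooth forms.*

(b) *Let $s>1/2$. If $\alpha\in W^s_q$ is orthogonal to $\mathcal H_q$, then (1) has a unique solution $\phi\in W^{s+2}_q$ orthogonal to $\mathcal H_q$, and*
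$$
\|\phi\|_{s+2}\le C_s\|\alpha\|_s .
$$

(c) *There is an orthogonal decomposition $W^1_q=\operatorname{ran}(dd^*)\oplus\operatorname{ran}(d^*d)\oplus\mathcal H_q$, where the operators act on $q$-forms.*

For $1/2<s<1$ the datum need not lie in $W^1$, and we read (b) as in [1]. Orthogonality then means that $\alpha$ is a $W^s$-limit of smooth forms orthogonal to $\mathcal H_q$. Problem (1) is taken in its explicit form
$$
(-\Delta+dK+Kd)\phi=\alpha\ \text{ in }\Omega,\qquad \iota_\nu\partial_\nu\phi=\iota_\nu\partial_\nu d\phi=0\ \text{ on }\partial\Omega. \tag{2}
$$
Here $\nu$ is the outer unit normal, $\iota$ is contraction, and $K$ is a nonlocal operator of order one. In §4 we define $K$ and prove that (1) and (2) are equivalent for $\phi\in W^3$.

### Previous work

Theorem 1 was announced in [2] and proved in the memoir [1]. I know of no other proof. The difficulty is that $d^*$ differs from the formal adjoint by $K$, which is not of lower order. The proof in [1] has three main parts:

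- the explicit solution of two model problems on the half space (§§5–6);
- a coercive estimate, obtained by integration by parts in Fermi coordinates (§§7–9);
- a localization and perturbation analysis of $dK+Kd$, first for functions and then for forms (§§10–11).

The same authors later studied the $\bar\partial$ analogue [3]. Murro and Schmid [4] prove Sobolev Hodge decompositions on manifolds without boundary, where no operator $K$ arises. Proofs of the classical Gaffney inequality (see [5] and its references) concern the $L^2$ adjoint.

### What is new

The new contribution is the proof. All three parts above are replaced by one induction, Proposition 3. It needs no charts, partition of unity, model problem or classical Hodge theory. It also proves the regularity of weak solutions directly, rather than an a priori estimate.

Sections 2 and 3 prove Theorem 1 for $s\ge1$ without computing $d^*$. Section 4 obtains the remaining range by duality.

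The rest of the paper is not needed for Theorem 1. Section 5 identifies $\mathcal H_q$ with de Rham cohomology and treats the $W^m$ inner product for every integer $m\ge1$. In [1], only $\mathcal H_0$ is determined, and $m>1$ is left for future work. The appendix proves the companion half-space theorem of [1].

The ingredients are classical. Difference quotients in boundary regularity go back to Nirenberg [6]. Integrated forms of Cartan's formula are familiar from the Poincaré lemma and its regularizations, as in [7]. The Hilbert space formalism is that of [8]. We use Lions's lemma as it is used for Korn's inequality in [9].

### Standard facts used

We use elementary operator theory and the following facts about scalar functions.

**(F1) Sobolev spaces** [10, Ch. 1]. We use the density, trace, embedding, Rellich and interpolation theorems. For $1/2<s<1$, we also use that $\partial_j$ maps $H^s(\Omega)$ boundedly to $H^{s-1}(\Omega)=(H^{1-s}(\Omega))'$.

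**(F2) The Neumann problem** [10, Ch. 2, §§5–7]. The solution of $(1-\Delta)w=f$, $\partial_\nu w=g$ satisfies
$$
\|w\|_r\le C\big(\|f\|_{r-2}+\|g\|_{H^{r-3/2}(\partial\Omega)}\big)\qquad(r\ge2).
$$
When $f=0$, this holds for all real $r>0$.

**(F3) Lions's lemma** [9, Ch. III, Theorem 3.2]. If $f$ and all $\partial_jf$ lie in $H^{-1}(\Omega)=(H^1_0(\Omega))'$, then $f\in L^2(\Omega)$.

**Notation.** We write $\delta$ for the formal $L^2$ adjoint of $d$, so $d\delta+\delta d=-\Delta$. Vector fields act on forms coefficient by coefficient. A smooth vector field on $\overline\Omega$ is *tangential* if it is tangent to $\partial\Omega$ at boundary points; there is no condition in the interior. Extend $\nu$ smoothly to $\overline\Omega$ and put $\partial_\nu=\sum\nu_j\partial_j$. Then
$$
\partial_j=\nu_j\partial_\nu+Y_j\qquad\text{with } Y_j \text{ tangential.} \tag{3}
$$

## 2. Regularity of $d+d^*$

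Let $Z=\ker d$. Since $d^2=0$, the operator $d$ restricts to a closed, densely defined operator $S:Z^\perp\to Z$. On $W^1=Z\oplus Z^\perp$ we have
$$
D:=d+d^*=\begin{pmatrix}0&S\\ S^*&0\end{pmatrix}.
$$
Hence $D$ is self-adjoint on $\operatorname{dom}d\cap\operatorname{dom}d^*$, and
$$
\|Du\|^2=\|du\|^2+\|d^*u\|^2,\qquad D^2=dd^*+d^*d,\qquad \ker D^2=\ker D=\mathcal H .
$$

Fix a tangential field $X$. Its flow consists of diffeomorphisms of $\overline\Omega$. Let $U_t$ be the pullback of forms by the time-$t$ flow. For $0<t\le1$ put
$$
Q_t=\frac{U_t-U_{-t}}{2t},\qquad h_t=\frac1{2t}\int_{-t}^t\iota_XU_r\,dr,\qquad B_t=Q_t+Q_t^* .
$$

**Lemma 2.**

(a) *The operators $Q_t$ and $h_t$ commute and preserve $\operatorname{dom}d$. On $\operatorname{dom}d$,*
$$
dQ_t=Q_td,\qquad Q_t=dh_t+h_td. \tag{4}
$$

(b) *For each integer $k\ge1$, the operators $h_t,B_t:W^k\to W^k$ and $Q_t:W^{k+1}\to W^k$ are bounded uniformly in $t$.*

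*Proof.* The operators $U_r$, $|r|\le1$, are uniformly bounded on each $W^k$. They commute with $d$, with $\iota_X$ and with each other. Integrating Cartan's formula
$$
\frac{d}{dr}U_r=(d\iota_X+\iota_Xd)U_r
$$
gives (4) on smooth forms, and (a) follows by closure. The bound for $h_t$ is clear, and the bound for $Q_t$ follows from (4).

For $0<|t|\le1$ put $A_t=(U_t^*U_t-1)/t$. Then $B_t=\frac12(A_tU_{-t}+A_{-t}U_t)$, so it suffices to bound $A_t$. A change of variables gives
$$
\langle U_tu,U_tv\rangle=\sum_{|a|,|b|\le1}\int_\Omega c_{ab}(t,x)\,\partial^au\cdot\partial^bv,
$$
with matrices $c_{ab}$ smooth on $[-1,1]\times\overline\Omega$. Subtract the value at $t=0$ and divide by $t$. We find that $w=A_tu$ satisfies
$$
\langle w,v\rangle=\int_\Omega\Big(f_0\cdot v+\sum_{j=1}^nf_j\cdot\partial_jv\Big)\qquad(v\in W^1),
$$
where $\|f_j\|_{k-1}\le C\|u\|_k$ for $0\le j\le n$, uniformly in $t$.

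For $k=1$, take $v=w$. For $k\ge2$, this identity is the weak form of
$$
(1-\Delta)w=f_0-\sum\partial_jf_j,\qquad \partial_\nu w=\sum\nu_jf_j,
$$
and (F2) applies to each coefficient. In both cases $\|w\|_k\le C\|u\|_k$. ∎

**Proposition 3.** *Let $k\ge1$ be an integer. If $u\in\operatorname{dom}D$ and $Du\in W^k$, then $u\in W^{k+1}$ and*
$$
\|u\|_{k+1}\le C_k\big(\|Du\|_k+\|u\|\big).
$$

*Proof.* We use induction on $k$. At each stage it suffices to prove that $u\in W^{k+1}$, since the estimate then follows from the closed graph theorem. We know that $u\in W^k$: this is trivial for $k=1$ and follows from the induction hypothesis for $k\ge2$.

**Step 1: $Xu\in W^k$ for every tangential field $X$.**

As $t\to0$, the form $Q_tu$ converges in $L^2$ to the Lie derivative of $u$. This differs from $Xu$ by a term of order zero. So it suffices to show that $Q_tu$ is bounded in $W^k$.

Let $k=1$. By Lemma 2(a),
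$$
Q_t^2u=dh_tQ_tu+Q_th_tdu .
$$
Pairing with $u$ gives the key identity
$$
\langle Q_tu,Q_t^*u\rangle=\langle h_tQ_tu,d^*u\rangle+\langle h_tdu,Q_t^*u\rangle. \tag{5}
$$
Substitute $Q_t^*=B_t-Q_t$ and use Lemma 2(b). With $M=\|Du\|+\|u\|$, we obtain
$$
\|Q_tu\|^2\le CM\big(\|Q_tu\|+M\big).
$$
Thus $\|Q_tu\|\le C'M$.

Let $k\ge2$. Since $Q_t$ commutes with $d$, its adjoint preserves $\operatorname{dom}d^*$ and commutes with $d^*$. Also $Q_t^*u=B_tu-Q_tu\in W^k\subset\operatorname{dom}d$. Hence $Q_t^*u\in\operatorname{dom}D$, and
$$
DQ_t^*u=Q_t^*Du+dB_tu-B_tdu .
$$
By Lemma 2(b), the right side is bounded in $W^{k-1}$ and $Q_t^*u$ is bounded in $W^1$. By the induction hypothesis, $Q_t^*u$ is bounded in $W^k$. So is $Q_tu=B_tu-Q_t^*u$.

**Step 2: the remaining derivatives.**

Write $\equiv$ for equality of distributions on $\Omega$ modulo $W^{k-2}$. Testing $\langle dv,u\rangle=\langle v,d^*u\rangle$ with $v$ compactly supported in $\Omega$ gives $(1-\Delta)\delta u=(1-\Delta)d^*u$. Therefore
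$$
(d+\delta)\Delta u=(d+\delta)u-(1-\Delta)Du\equiv0. \tag{6}
$$

Every second-order operator with smooth coefficients sends $u$ into $W^{k-2}$. So, modulo $W^{k-2}$, in a product of three vector fields applied to $u$ we may reorder the factors and pull out smooth coefficients. If one factor is tangential, we let it act first, and the product is $\equiv0$ by Step 1. Thus (3) gives
$$
\partial^au\equiv\nu^a\,\partial_\nu^3u\qquad(|a|=3). \tag{7}
$$

Put $c=\sum_j\nu_j(dx_j\wedge{}-\iota_{\partial_j})$, so that $c^2=-|\nu|^2$. By (7), equation (6) reads $|\nu|^2c\,\partial_\nu^3u\equiv0$. Multiplying by $c$ gives $|\nu|^4\partial_\nu^3u\equiv0$.

The field $(1-|\nu|^4)\partial_\nu$ vanishes on $\partial\Omega$, so it is tangential. Hence also $(1-|\nu|^4)\partial_\nu^3u\equiv0$. Adding, we get $\partial_\nu^3u\equiv0$.

By (7), all third derivatives of $u$ lie in $W^{k-2}$. For $k\ge2$ this says that $u\in W^{k+1}$. For $k=1$, apply (F3) to the second derivatives of $u$. ∎

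## 3. Proof of Theorem 1 for $s\ge1$

By Proposition 3 and Rellich's theorem, $\operatorname{dom}D$ embeds compactly in $W^1$. So the self-adjoint operator $D$ has compact resolvent. Its kernel $\mathcal H$ is therefore finite dimensional, and $D$ has a bounded inverse on $\mathcal H^\perp$. Proposition 3 also gives $\mathcal H\subset\bigcap_kW^k$. This proves (a).

Let $P$ be the orthogonal projection onto $\mathcal H$. Let $R$ equal $D^{-1}$ on $\mathcal H^\perp$ and zero on $\mathcal H$. Since $DR=1-P$, Proposition 3 shows that $R:W^k\to W^{k+1}$ is bounded for every integer $k\ge1$. By interpolation,
$$
N:=R^2:W^s\to W^{s+2}
$$
is bounded for every real $s\ge1$.

The operator $N$ inverts $D^2=dd^*+d^*d$ on $\mathcal H^\perp$. It preserves degrees because $D^2$ does. So for $\alpha\perp\mathcal H_q$, the form $\phi=N\alpha$ is the unique solution of (1) orthogonal to $\mathcal H_q$. This proves (b) for $s\ge1$.

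Finally, every $\alpha\in W^1_q$ can be written as
$$
\alpha=dd^*N\alpha+d^*dN\alpha+P\alpha. \tag{8}
$$
The spaces $\operatorname{ran}d$, $\operatorname{ran}d^*$ and $\mathcal H$ are mutually orthogonal. This proves (c). ∎

## 4. The range $1/2<s<1$

By (F1), the inner product extends to a bounded pairing:
$$
|\langle u,v\rangle|\le C\|u\|_s\|v\|_{2-s}\qquad(1/2<s<1). \tag{9}
$$

### The explicit form of the problem

Put $\beta u=\iota_\nu\partial_\nu u|_{\partial\Omega}$. As in [1], define $Ku$ by the Neumann problem
$$
(1-\Delta)Ku=0\ \text{ in }\Omega,\qquad \partial_\nu Ku=\iota_\nu u+\sum_jY_j'(\iota_\nu Y_ju)\ \text{ on }\partial\Omega,
$$
where $Y_j'$ is the transpose of $Y_j$ on $\partial\Omega$. Set
$$
\vartheta=\delta+K,\qquad L=d\vartheta+\vartheta d=-\Delta+dK+Kd .
$$
By the trace theorem and (F2), the maps $\vartheta:W^{s+1}\to W^s$ and $\beta:W^{s+1}\to L^2(\partial\Omega)$ are bounded for every $s>1/2$.

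For smooth $u$ and $v$, integration by parts gives
$$
\langle dv,u\rangle=\langle v,\delta u\rangle+\int_{\partial\Omega}\Big(v\cdot\iota_\nu u+\sum_j\partial_jv\cdot\iota_\nu\partial_ju\Big).
$$
Insert (3). The cross terms vanish because $\sum\nu_jY_j=0$ on $\partial\Omega$. Since $\langle v,Ku\rangle=\int_{\partial\Omega}v\cdot\partial_\nu Ku$, we obtain
$$
\langle dv,u\rangle=\langle v,\vartheta u\rangle+\int_{\partial\Omega}\partial_\nu v\cdot\beta u. \tag{10}
$$
By density, (10) holds for all $u,v\in W^{s+1}$ with $s>1/2$. When $s<1$ we use (9) and the inequality $s+1>2-s$.

Let $u\in W^2$. If $\beta u=0$, then (10) shows that $u\in\operatorname{dom}d^*$ and $d^*u=\vartheta u$.

Conversely, suppose $u\in W^2\cap\operatorname{dom}d^*$. Then the boundary integral in (10) is $W^1$-continuous in $v$. It vanishes for compactly supported $v$, hence for all smooth $v$ that vanish on $\partial\Omega$. Such $v$ have arbitrary normal derivatives, so $\beta u=0$.

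Applying this to $\phi$ and $d\phi$ shows that (1) and (2) are equivalent for $\phi\in W^3$.

### Existence and the estimate

Fix $1/2<s<1$ and let $\Lambda=(1+D^2)^{1/2}$. Proposition 3, applied twice, gives $\|v\|_3\le C\|\Lambda^2v\|$. Interpolating with $\|v\|_1=\|v\|$ gives
$$
\|v\|_{1+r}\le C\|\Lambda^rv\|\qquad(v\in\operatorname{dom}\Lambda^r,\ 0\le r\le2). \tag{11}
$$
For $\alpha,v\in W^1$, use (9) and then (11) with $r=1-s$:
$$
|\langle\Lambda^{s-1}\alpha,v\rangle|=|\langle\alpha,\Lambda^{s-1}v\rangle|\le C\|\alpha\|_s\|\Lambda^{s-1}v\|_{2-s}\le C\|\alpha\|_s\|v\| .
$$
Thus $\|\Lambda^{s-1}\alpha\|\le C\|\alpha\|_s$.

The operator $N$ commutes with $\Lambda$, and $\Lambda^2N=N+1-P$ is bounded on $W^1$. So (11) with $r=s+1$ gives
$$
\|N\alpha\|_{s+2}\le C\|\Lambda^2N\Lambda^{s-1}\alpha\|\le C\|\alpha\|_s\qquad(\alpha\in W^1). \tag{12}
$$

Now let $\alpha$ be the $W^s$-limit of smooth $q$-forms $\alpha_i\perp\mathcal H_q$. By (12), the forms $N\alpha_i$ converge in $W^{s+2}$ to some $\phi\perp\mathcal H_q$ with $\|\phi\|_{s+2}\le C\|\alpha\|_s$. Each $N\alpha_i$ solves (2) with datum $\alpha_i$. By continuity of $L$, $\beta$ and $\beta d$ on $W^{s+2}$, the limit solves (2) with datum $\alpha$.

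### Uniqueness

Let $\phi\in W^{s+2}$ solve (2) with $\alpha=0$. Apply (10) with $(v,u)=(\phi,d\phi)$ and with $(v,u)=(\vartheta\phi,\phi)$. This gives
$$
0=\langle\phi,L\phi\rangle=\|d\phi\|^2+\|d^*\phi\|^2 .
$$
Hence $\phi\in\mathcal H$. If also $\phi\perp\mathcal H$, then $\phi=0$. This completes the proof of Theorem 1. ∎

## 5. Two by-products

**Corollary 4.** *The space $\mathcal H_q$ is isomorphic to the $q$-th de Rham cohomology of $\overline\Omega$. In particular, $\dim\mathcal H_q$ is the $q$-th Betti number.*

*Proof.* Let $\alpha$ be smooth and closed. In (8), the term $d^*dN\alpha$ lies in $Z^\perp$ and all the other terms lie in $Z$, so it vanishes. Hence $\alpha-P\alpha=d(d^*N\alpha)$, and $d^*N\alpha=R\alpha-dN\alpha$ is smooth. So every class has a representative in $\mathcal H_q$. It is unique because exact forms are orthogonal to $\mathcal H$. ∎

**Theorem 5.** *Let $m\ge1$ be an integer, and take adjoints and orthogonality with respect to $\langle u,v\rangle=\sum_{|a|\le m}\int_\Omega\partial^au\cdot\partial^av$. Then Theorem 1 holds with $W^m$ in place of $W^1$, for all $s\ge m$. Corollary 4 also holds.*

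*Proof.* In §§2–3, take $W^m$ as the base space and start the induction at $k=m$. The form of the inner product was used in only two places.

First, in Lemma 2(b), the form $w=A_tu$ now satisfies
$$
\langle w,v\rangle=\sum_{|b|\le m}\int_\Omega f_b\cdot\partial^bv\quad(v\in W^m),\qquad \|f_b\|_{k-m}\le C\|u\|_k .
$$
In place of (F2) we use the classical regularity theorem for this coercive scalar variational problem: $\|w\|_k\le C\sum_b\|f_b\|_{k-m}$ for $k\ge m$ (see [6] and [11, Ch. 4]).

Second, in Step 2, the operator $1-\Delta$ becomes $\sum_{|a|\le m}(-1)^{|a|}\partial^{2a}$. We work modulo $W^{k-2m}$, with products of $2m+1$ fields. The same computation gives
$$
g\,\partial_\nu^{2m+1}u\equiv0,\qquad g=|\nu|^2\sum_{|a|=m}\nu^{2a}.
$$
Since $g>0$ on $\partial\Omega$, we may multiply by a smooth function and assume that $g=1$ there. Then $(1-g)\partial_\nu$ is tangential. As before, all derivatives of $u$ of order $2m+1$ lie in $W^{k-2m}$.

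Lions's lemma holds at every integer order: a distribution with gradient in $H^{l-1}(\Omega)$ lies in $H^l(\Omega)$ [12, Proposition 2.10]. Applying it repeatedly gives $u\in W^{k+1}$. ∎

## Appendix. The half space

Let $\Omega=\{(x,y):x>0,\ y\in\mathbb R^{n-1}\}$ with $n\ge2$, and define $K$ as in §4. Let $j$ be the least nonnegative integer with $n+2j>4$.

**Theorem 6** ([1, Theorem 2.5]). *Let $s>1/2$, and let $\alpha\in W^s_q$ be supported in the ball of radius $\rho$ about the origin. Suppose its coefficients have vanishing moments of all orders less than $j$. Then (2) has a unique solution $\phi\in W^{s+2}_q$, and $\|\phi\|_{s+2}\le C_{s,\rho}\|\alpha\|_s$.*

*Proof.* Take the Fourier transform in $y$, without changing notation. Put $\mu=|\xi|$ and $\lambda=(1+\mu^2)^{1/2}$, and let primes denote $\partial_x$. Then $K\phi=-\lambda e^{-\lambda x}\iota_{\partial_x}\phi(0)$.

The tangential part of $d$ anticommutes with $\iota_{\partial_x}$. So (2) splits into scalar problems for corresponding coefficients $u$ of $\phi$ and $f$ of $\alpha$:
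$$
\begin{aligned}
-u''+\mu^2u+\lambda^2e^{-\lambda x}u(0)&=f,& u'(0)&=0&&\text{(terms containing }dx),\\
-u''+\mu^2u-\lambda e^{-\lambda x}u'(0)&=f,& u''(0)&=0&&\text{(the other terms).}
\end{aligned}
$$

Solve $-\Delta F=f$, $F'(0)=0$ by even reflection. The full Fourier transform of the even extension of $f$ is $O(|\zeta|^j)\|f\|_0$ near $\zeta=0$. Since $n+2j>4$, we get $\|F\|_0\le C\|f\|_0$. Regularity for the Neumann problem then gives $\|F\|_{s+2}\le C\|f\|_s$. The moment conditions also give
$$
F(0)=\mu^{-1}\int_0^\infty e^{-\mu x}f\,dx=O(\mu^{j-1})\|f\|_0\qquad(\mu\le1). \tag{13}
$$

For any square-integrable solution, $u-F$ is a linear combination of $e^{-\mu x}$ and $e^{-\lambda x}$. Substitution determines both coefficients uniquely. In the two cases we get, respectively,
$$
\begin{aligned}
u&=F+F(0)E_1,& E_1&=\kappa(\mu e^{-\lambda x}-\lambda e^{-\mu x}),\\
u&=F+\lambda^{-2}F''(0)E_2,& E_2&=\kappa(\mu e^{-\mu x}-\lambda e^{-\lambda x}),
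\end{aligned}
$$
where $\kappa=\lambda^2/(\lambda^3-\mu^3)\le1/(\lambda-\mu)$.

For $\mu\ge1$, the mean value theorem on $[\mu,\lambda]$ gives $|\partial_x^kE_i|\le C_k\lambda^k(1+\lambda x)e^{-\mu x}$. For $\mu\le1$, the factor $\kappa$ is bounded and we estimate the two exponentials separately. Integrating in $x$, we obtain for functions $g(\xi)$
$$
\|gE_1\|_r^2\le C\int\lambda^{2r}\mu^{-1}|g|^2\,d\xi,\qquad
\|gE_2\|_r^2\le C\int\lambda^{2r-1}|g|^2\,d\xi .
$$
These hold for integers $r\ge0$, and hence for real $r\ge0$ by interpolation.

Take $r=s+2$. Since $s>1/2$, the trace theorem and (13) give
$$
\|u\|_{s+2}^2\le C\|F\|_{s+2}^2+C\|f\|_0^2\int_{\mu\le1}\mu^{2j-3}\,d\xi .
$$
The last integral is finite because $n+2j>4$. ∎

## References

1. L. Fontana, S. G. Krantz and M. M. Peloso, *Hodge theory in the Sobolev topology for the de Rham complex*, Mem. Amer. Math. Soc. 131 (1998), no. 622. Numbering follows arXiv:math/9601208.
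2. L. Fontana, S. G. Krantz and M. M. Peloso, *Hodge theory in the Sobolev topology for the de Rham complex on a smoothly bounded domain in Euclidean space*, Electron. Res. Announc. Amer. Math. Soc. 1 (1995), 103–107.
3. L. Fontana, S. G. Krantz and M. M. Peloso, *The $\bar\partial$-Neumann problem in the Sobolev topology*, arXiv:math/9607202.
4. S. Murro and G. Schmid, *The quantization of Maxwell theory in the Cauchy radiation gauge: Hodge decomposition and Hadamard states*, arXiv:2401.08403.
5. S. Li, *A new proof of the Gaffney's inequality for differential forms on manifolds-with-boundary: the variational approach à la Kozono–Yanagisawa*, arXiv:2011.00933.
6. L. Nirenberg, *Remarks on strongly elliptic partial differential equations*, Comm. Pure Appl. Math. 8 (1955), 649–675.
7. M. Costabel and A. McIntosh, *On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains*, Math. Z. 265 (2010), 297–320.
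8. J. Brüning and M. Lesch, *Hilbert complexes*, J. Funct. Anal. 108 (1992), 88–132.
9. G. Duvaut and J.-L. Lions, *Inequalities in Mechanics and Physics*, Springer, 1976.
10. J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.
11. J. Nečas, *Direct Methods in the Theory of Elliptic Equations*, Springer, 2012.
12. C. Amrouche and V. Girault, *Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension*, Czechoslovak Math. J. 44 (1994), 109–140.
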